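\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\triv}{\underline{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Elimination of definite folds]{Fiberwise epimorphisms and the elimination of definite folds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be closed connected manifolds of dimensions $n+q$ and $n$. For $n=2$, Saeki and Gay--Kirby determined when a map $M\to N$ is homotopic to a generic map without definite folds. We solve this problem for all $q\geq n\geq 3$. The definite folds can be eliminated if and only if the image of the fundamental group has finite index, and the fibers can also be made connected if and only if this index is $1$. More generally, for all $n,q\geq 2$ we prove an existence h-principle which creates no definite folds. It follows that every element of $\pi_{n+q}(S^n)$, where $n,q\geq2$, is represented by a fold map with connected fibers and without definite folds.
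\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be closed connected manifolds of dimensions $n+q$ and $n$. A singular point of a smooth map $f\co M\to N$ is a {\it fold of index $\lambda$} if $f$ has the local form
\[
(u,x)\mapsto \left(u,\,-x_1^2-\cdots-x_\lambda^2+x_{\lambda+1}^2+\cdots+x_{q+1}^2\right),\qquad u\in\R^{n-1}.
\]
The fold is {\it definite} if $\lambda=0$ or $q+1$. A {\it fold map} is a map whose singular points are all folds. At a definite fold a component of the fiber shrinks to a point and disappears. So a generic map with connected fibers and no definite folds is a natural substitute for a fiber bundle, and one would like to know which homotopy classes contain such a map.

For $n=2$ the answer is known. Saeki \cite{Sa06, Sa19} eliminated the definite folds of maps into $S^2$ and $\R P^2$ for $q\geq1$, and Baykur \cite{Ba} used this to construct broken Lefschetz fibrations on all closed oriented $4$-manifolds. Gay and Kirby \cite{GK} treated maps of oriented manifolds into arbitrary oriented surfaces. They showed that the definite folds can be eliminated exactly when $f_*\pi_1(M)$ has finite index in $\pi_1(N)$. For $q\geq2$ they showed that the fibers can also be made connected exactly when $f_*$ is onto. These proofs work with moves of the curve of singular values in a surface.

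For $n\geq3$ the problem has, to our knowledge, remained open. The existence theorems of Eliashberg \cite{El}, Eliashberg--Mishachev \cite{EM} and Ando \cite{An} all allow definite folds. They have to, since they apply to the target $\R^n$. Walsh \cite{Wa75, Wa76} obtained open and monotone maps under the above conditions on $\pi_1$, but his maps are only continuous.

We call the index of $f_*\pi_1(M)$ in $\pi_1(N)$ the {\it $\pi_1$-index} of $f$. Generic maps are defined in Section~\ref{indefsec}. We obtain

\begin{thm}\label{main}
Let $q\geq n\geq3$. A continuous map $f\co M\to N$ is homotopic to a generic map without definite folds if and only if its $\pi_1$-index is finite. It is homotopic to such a map with connected fibers if and only if its $\pi_1$-index is $1$.
\end{thm}

If we start with a fold map, then no other singularities have to be introduced.

\begin{thm}\label{foldthm}
Let $q\geq n\geq2$. A fold map $M\to N$ is homotopic to a fold map without definite folds if and only if its $\pi_1$-index is finite. The fibers can also be made connected if and only if its $\pi_1$-index is $1$.
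\end{thm}

By \cite{An}, for $n\geq2$ a map covered by a fiberwise epimorphism $TM\oplus\triv\to TN$ is homotopic to a fold map, and the converse holds for even $q$. This gives the following criterion.

\begin{cor}
Let $q\geq n\geq2$ and let $q$ be even. A map $M\to N$ is homotopic to a fold map without definite folds if and only if its $\pi_1$-index is finite and it is covered by a fiberwise epimorphism $TM\oplus\triv\to TN$.
\end{cor}

For stably parallelizable manifolds the inequality $q\geq n$ is not needed.

\begin{thm}\label{parthm}
Let $n,q\geq2$ and let $M$ and $N$ be stably parallelizable. Every map $M\to N$ of finite $\pi_1$-index is homotopic to a fold map without definite folds, which can be chosen with connected fibers if the $\pi_1$-index is $1$. In particular, this applies to every map $S^{n+q}\to S^n$.
\end{thm}

All of these results follow from one existence theorem. A singular point is {\it indefinite} if the differential has rank $n-1$ there and the Hessian takes values of both signs.

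\begin{thm}\label{hprinc}
Let $n,q\geq2$. Let $f\co M\to N$ be a smooth map of finite $\pi_1$-index. Let $C\subset M$ be a closed $(n-1)$-dimensional submanifold, possibly empty, consisting of indefinite singular points of $f$. Suppose that there is a homomorphism $F\co TM\to f^*TN$ which equals $df$ near $C$ and is onto at all points of $M-C$.

Then $f$ is homotopic, relative to a neighborhood of $C$, to a map whose singular points outside $C$ are indefinite folds. If the $\pi_1$-index is $1$, then this map can be chosen with connected fibers.
\end{thm}

The plan of the proof comes from Kalm\'ar \cite{Ka}. To show that his cobordism invariants of fold maps are complete, he builds a map by hand near its indefinite singular set, records the rest by a fiberwise epimorphism, and applies a relative h-principle. We do the same. We also use a local form of his Morse function bundles with a cancelling pair of critical points.

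The definite folds created by the h-principle are harmless in \cite{Ka}, while here they are the main difficulty. To remove them we prepare an open subset of $M$ which is mapped onto $N$ by a submersion with connected fibers. We call it a {\it reservoir}. It is built before the h-principle is applied, and only its construction uses the hypothesis on $\pi_1$. The wrinkling theorem of \cite{EM} then confines the definite folds to small wrinkles. Since every path in $N$ lifts to the reservoir, we can drag a fold of index $1$ to each of these wrinkles and absorb the wrinkle into it. The local moves are versions of the classical lowering, cancellation and trading of critical points \cite{Mi, Ce, Ig}.

We do not treat $q=1$, and we do not claim that the range $q\geq n$ in Theorem~\ref{main} is optimal. Some restriction is necessary, see Remark~\ref{necess}.

The paper is organized as follows. Section~\ref{prelim} contains the definitions and the results that we quote. In Sections~\ref{stripsec} and \ref{ressec} we develop the local moves and the reservoirs. In Section~\ref{tradesec} we construct the homomorphism $F$ for $q\geq n$, and in Section~\ref{proofs} we prove the theorems.

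\subsection*{Notations}
From now on $n,q\geq2$. The symbol $\triv$ denotes the trivial line bundle, $D^k_r$ is the closed $k$-disk of radius $r$, and $D^k=D^k_1$. The singular set of $f$ is $S_f$. The space $V$ of linear epimorphisms $\R^{n+q}\to\R^n$ is homotopy equivalent to a Stiefel manifold, and it is simply connected because $q\geq2$. Smooth maps given on compact sets are understood to be defined on slightly larger open sets.

\section{Preliminaries}\label{prelim}

\subsection{Indefinite singular points}\label{indefsec}

Suppose that $df_x$ has rank $n-1$. Let $K_x$ be its kernel and $L_x$ its cokernel, so $\dim K_x=q+1$ and $\dim L_x=1$. The second derivative of $f$ induces a quadratic form $H_x\co K_x\to L_x$, the {\it Hessian}. The point $x$ is a fold exactly when $H_x$ is nondegenerate. We call $f$ {\it indefinite} if all its singular points are indefinite. Indefiniteness of singular points persists under small perturbations.

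We call $f$ {\it generic} if its jet extensions are transverse to the Thom--Boardman strata of order at most $2$. Fold maps are generic. If $q\geq n$, then a generic map has rank at least $n-1$ everywhere, because $2(q+2)>n+q$. Its singular set is then a closed $(n-1)$-dimensional submanifold. Along it $H$ is transverse to the forms of each nullity $c$, and this nullity occurs in codimension $c(c+1)/2$ in $S_f$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm (i)]
\item For $q\geq n$, a generic map is indefinite if and only if it has no definite folds.
\item An indefinite map has finite $\pi_1$-index. If it has connected fibers, then its $\pi_1$-index is $1$.
\item For an indefinite map there is a compact set of regular points which meets every component of every fiber.
\end{enumerate}
\end{lem}

\begin{proof}
If $H_x$ is semidefinite, then by transversality the Hessian is definite at some nearby singular points. This gives (i).

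Near an indefinite singular point, the Morse lemma with parameters gives coordinates in which
\[
f(u,a,b,v)=(u,\,ab+h(u,v)),\qquad a,b\in\R.
\]
Hence an indefinite map is open. Lift it to the covering space of $N$ which corresponds to $f_*\pi_1(M)$. The image of the lift is open and compact, so the lift is onto. Thus the covering has a finite degree $d$, and every fiber of $f$ has at least $d$ components. This proves (ii).

In the same coordinates, a point with $|a|,|b|<\ep$ can be moved, keeping $u$, $v$ and $ab$ fixed, to a point with $\max(|a|,|b|)=\ep$. The latter points are regular. Now (iii) follows from the compactness of $M$.
\end{proof}

\subsection{Wrinkles}

For $0\leq s\leq q/2$ and $(u,z,y)\in\R^{n-1}\x\R\x\R^q$ put
\[
w_s(u,z,y)=\Big(u,\ z^3+3(|u|^2-1)z-\sum_{i\leq s}y_i^2+\sum_{i>s}y_i^2\Big).
\]
The singular set of $w_s$ is the boundary of the disk $\DD=\{|u|^2+z^2\leq1,\ y=0\}$. It consists of folds of indices $s$ and $s+1$, separated by cusps. A {\it wrinkle of type $s$} of a map $f$ is an open ball in the source on which $f$ is equivalent, by charts in the source and the target, to the restriction of $w_s$ to a neighborhood of $\DD$. Only the wrinkles of type $0$ contain definite folds.

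\begin{thm}[Eliashberg--Mishachev \cite{EM}]\label{wrinkling}
Let $X$ be a compact $(n+q)$-dimensional manifold and let $A\supset\del X$ be a closed subset. Let $f\co X\to N$ be covered by a fiberwise epimorphism $TX\to TN$ which equals $df$ near $A$. Then $f$ can be $C^0$-approximated by a map which equals $f$ near $A$ and is a submersion outside finitely many disjoint wrinkles. The wrinkles can be chosen arbitrarily small and disjoint from $A$.
\end{thm}

\begin{thm}[Eliashberg \cite{El}, see also {\cite[Section~2]{EGM}}]\label{cuspsurgery}
A homotopy supported in a wrinkle of type $s$ turns it into a map whose singular points are folds of indices $s$ and $s+1$.
\end{thm}

\section{Strips}\label{stripsec}

\subsection{Thickening and lowering}

\begin{defn}
A {\it strip} for $f$ is an embedded $P=D^{n-1}\x J\subset M$, where $J$ is a compact interval, together with a function $g$ on $P$ and an immersion $\iota$ of an open subset of $\R^n$ into $N$ such that
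\[
f(u,z)=\iota(u,g(u,z))\qquad\text{for }(u,z)\in P.
\]
A {\it thickening} of $P$ is an embedding $e\co P\x D^q_\ep\to M$ which extends the inclusion and satisfies
\[
f\circ e(u,z,y)=\iota\left(u,\,g(u,z)+|y|^2\right).
\]
\end{defn}

\begin{lem}\label{thick}
Suppose that the set $\{\del_zg=0\}$ lies in the union of at most two disjoint compact disks $P_i\subset P$ near which thickenings are given. Then $P$ has a thickening.
\end{lem}

\begin{proof}
After reflecting $y$ in one of the given thickenings if necessary, their normal framings extend over $P$. So they extend to a tubular neighborhood $e_0$ of $P$. Put $G(u,z,y)=(u,g+|y|^2)$. Since $\iota$ is a local diffeomorphism, $f\circ e_0=\iota\circ G'$ for a unique germ $G'$ along $P$ which equals $G$ on $P$. Near the $P_i$ we have $G'=G$.

At the points of $P$ where $\del_zg\neq0$, the maps $(G,y)$ and $(G',y)$ are local diffeomorphisms into $\R^n\x\R^q$, and they agree on $P$. Hence there is a unique germ of a diffeomorphism $\psi$ along these points which fixes them and satisfies $(G',y)\circ\psi=(G,y)$. It is the identity near the $P_i$, so it extends along all of $P$. Take $e=e_0\circ\psi$.
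\end{proof}

Let $P$ be a thickened strip, and let $\tilde g\leq g$ be a function which equals $g$ near $\del P$. Choose a nonincreasing function $\beta\co[0,\ep]\to[0,1]$ which equals $1$ near $0$ and $0$ near $\ep$. Put
\begin{equation}\label{lowerformula}
\tilde h(u,z,y)=g-\beta(|y|)(g-\tilde g)+|y|^2 .
\end{equation}
Assume that the domain of $\iota$ contains the vertical segments from $(u,\tilde g)$ to $(u,g+\ep^2)$. To {\it lower $g$ to $\tilde g$} means to replace $f$ by $\iota(u,\tilde h)$ on the thickening.

\begin{lem}\label{lower}
Lowering changes $f$ by a homotopy supported in an arbitrarily small neighborhood of $\operatorname{supp}(g-\tilde g)$. The singular points of the new map in the thickening are the points with $y=0$ and $\del_z\tilde g=0$. Near $y=0$ the new map is $\iota(u,\tilde g+|y|^2)$.
\end{lem}

\begin{proof}
We can take $\ep$ arbitrarily small, and scaling $\beta$ gives the homotopy. For $y\neq0$ the radial derivative of $\tilde h$ is $2|y|-\beta'(|y|)(g-\tilde g)>0$, so these points are regular. The rest is immediate.
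\end{proof}

\subsection{Families of functions of one variable}

We call a function on $[0,1]$ {\it unimodal} if it has exactly one critical point and this is a nondegenerate interior maximum.

\begin{lem}\label{onevar}
Let $g$ be a function on $D^{n-1}\x[0,1]$ such that $\del_zg(u,0)>0>\del_zg(u,1)$, and $g(u,1)<g(u,z)$ for all $z<1$. Suppose that $g(u,\cdot)$ is unimodal for $u$ near $\del D^{n-1}$. Then there is a function $\tilde g\leq g$, equal to $g$ near the boundary, such that every $\tilde g(u,\cdot)$ is unimodal.
\end{lem}

\begin{proof}
Consider the pairs $(u,m)$ with $0<m<1$ such that $g(u,z)>g(u,0)$ for $0<z\leq m$. They form an open set whose slices are nonempty intervals. So this set has a smooth section $m(u)$ which is the maximum point of $g(u,\cdot)$ for $u$ near $\del D^{n-1}$. Reparametrize $z$ so that $m=1/2$.

For fixed $u$, call a function {\it admissible} if it is at most $g(u,\cdot)$, agrees with $g(u,\cdot)$ near $0$ and $1$, and is unimodal with maximum point $1/2$. This is a convex condition. For each $u_0$ there is an admissible function $g(u_0,z)-\delta(z)$ with $\delta(1/2)>0$. Indeed, follow $g$ for a short time and then increase very slowly up to $z=1/2$. Then fall quickly to a value just above $g(u_0,1)$, and decrease slowly to rejoin $g$.

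Let $\theta(z)$ be a bump function which equals $1$ near $1/2$ and is supported where $\delta>0$. Then $(1-\theta)g(u,\cdot)+\theta g(u_0,\cdot)-\delta$ is admissible for $u$ near $u_0$. Combine these local families by a partition of unity in $u$, using $g$ itself near $\del D^{n-1}$.
\end{proof}

\section{Reservoirs and bridges}\label{ressec}

\subsection{Reservoirs}

\begin{defn}
A {\it reservoir} for $f$ is an open set $U\subset M$ such that $f|_U$ is a submersion onto $N$ with connected fibers. A {\it box} is an open subset $O\x\R^q\subset M$ on which $f$ is the projection onto an open set $O\subset N$.
\end{defn}

\begin{lem}\label{resprop}
Let $U$ be a reservoir.
\begin{enumerate}[\rm (i)]
\item If $A$ is compact and meets every fiber of $f$ in a finite set, then $U-A$ is a reservoir.
\item Every smooth path in $N$ has a smooth lift to $U$ which extends given lifts near its two endpoints.
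\item There is a reservoir whose closure lies in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) holds because $q\geq2$. Any two points in a fiber of $f|_U$ are joined by an embedded arc in this fiber, and the arc lies in a box in $U$. Inside such a box we can pass from one local lift of a path to another. This proves (ii).

For (iii), cover $N$ by finitely many compact sets $E_i$ near which $f|_U$ has sections $s_i$. By the same remark and compactness, there is an open set $U_1$ with closure in $U$ which has the following property. For each $v\in N$, the points $s_i(v)$ with $v\in E_i$ lie in a single component of $U_1\cap f^{-1}(v)$. The union of these components is open, and it is the required reservoir.
\end{proof}

\begin{prop}\label{resexist}
Let $f$, $F$ and $C$ be as in Theorem~\ref{hprinc}, and let the $\pi_1$-index be $1$. The pair $(f,F)$ can be deformed away from $C$, keeping $F$ onto on $M-C$, so that $F=df$ near a compact set $\mathcal H\subset M-C$ which contains a reservoir $U$. Moreover, $U$ contains finitely many disjoint boxes $O_i\x\R^q$ such that the $O_i$ cover $N$.
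\end{prop}

\begin{proof}
Choose finitely many closed metric balls $E_i\subset N$ of a small radius $\delta$ whose interiors $O_i$ cover $N$. Let $D_i$ be the concentric balls of radius $4\delta$. All the constructions below take place outside a small closed tubular neighborhood of $C$.

Embed the balls $B_i=D_i\x D^q$ disjointly into $M$. Since $N$ and $V$ are connected, we can deform $(f,F)$ so that near $B_i$ the map $f$ is the projection and $F=df$.

Next consider, one after the other, the pairs $i<j$ with $E_i\cap E_j\neq\emptyset$. For such a pair $E_i$ lies in the interiors of $D_i$ and $D_j$. Choose a copy of $D^{q-1}$ in $\del D^q$ which is disjoint from those used before. Its product with $E_i$ gives a disk in $\del B_i$ and a disk in $\del B_j$. Join the centers of these disks by an embedded arc in the complement of the pieces already built.

The image of this arc is a loop in $N$. The pieces already built, together with the neighborhood of $C$, form a regular neighborhood of a polyhedron of codimension at least $2$. So their complement is connected, and its fundamental group maps onto $\pi_1(M)$ and hence onto $\pi_1(N)$. Therefore we can choose the arc so that the loop is null-homotopic.

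Thicken the arc to a handle $E_i\x D^{q-1}\x[0,1]$ which is attached along the two disks and is compatible with the product structures near its ends. The disk theorem allows this after possibly reflecting $D^{q-1}$ at one end. Now deform $(f,F)$, relative to the earlier pieces, so that near the handle $f$ is the projection to the first factor and $F=df$. The only obstruction lies on the core arc. It vanishes for $f$ by the choice of the arc, and for $F$ because $V$ is simply connected.

Let $\mathcal H$ be the union of the balls and the handles. Let $U$ be the union of the sets $O_i\x\operatorname{int}D^q$ and $(O_i\cap O_j)\x\operatorname{int}D^{q-1}\x[0,1]$. The fiber of $U$ over $v$ consists of one open disk for each $O_i$ containing $v$, and any two of these disks are joined by a band. So it is connected.
\end{proof}

\subsection{Arches and bridges}

An {\it arch} is a strip with $J=[-z_0,z_0]$ and $g=-z^2$ which has a thickening near $z=0$. Thus its top $\{z=0\}$ consists of folds of index $1$. Its {\it feet} are the two disks $\{z=\pm z_0\}$. By restricting $u$ to disjoint subdisks, we get any number of disjoint arches from one arch.

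\begin{lem}\label{arch}
Let $U$ be a reservoir and let $B\subset U$ be a nonempty open set. There is a homotopy of $f$ supported in $B$ which adds only indefinite folds, after which there are a reservoir $U'\supset U-B$ and an arch in $B$ with feet in $U'$.
\end{lem}

\begin{proof}
Take a box $\R^n\x\R^q\subset B$ and write its points as $(r\theta,y)$ with $\theta\in S^{n-1}$. By \cite[Lemma~8.2]{Mi} there is a positive function $\mu(r,y)$, defined for $r>0$ and equal to $r$ outside a compact set $[r_0,r_1]\x D^q_R$, which has exactly two critical points. They are nondegenerate, have indices $1$ and $2$, and the first one has the smaller value. Replace $f$ by $(r\theta,y)\mapsto\mu(r,y)\theta$. This adds two spheres of folds of indices $1$ and $2$, which are indefinite since $q\geq2$.

Let $U'$ be obtained from $U$ by removing $\{r_0\leq r\leq r_1,\ |y|\leq R\}$. The two descending trajectories from the critical point of index $1$ reach the region $r<r_0$. The product of the resulting arc with a disk in $S^{n-1}$ is the required arch.
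\end{proof}

Put $Q=D^{n-1}\x[0,1]$, with coordinates $(u,t)$. A {\it pair of sheets} over an embedding $\kappa\co Q\to N$ consists of two disjoint embeddings $\sigma_0,\sigma_1\co Q\to M$ with $f\circ\sigma_0=f\circ\sigma_1=\kappa$.

\begin{prop}\label{bridge}
Suppose that $S_f$ is an $(n-1)$-dimensional submanifold and $U$ is a reservoir. Let $\sigma_0,\sigma_1$ be a pair of sheets over $\kappa$ with $\sigma_1(Q)\subset U$, and let an arch with feet in $U$ be given which is disjoint from them. Let $A$ be a finite union of compact $n$-dimensional submanifolds which meets every fiber in a finite set and misses the arch and the sets $\sigma_i(D^{n-1}\x(0,1])$.

Then there is a thickened strip $P$ with $g=T-z^2$ and $J=[-\sqrt T,\sqrt T]$, for some $T>1$, such that
\begin{enumerate}[\rm (1)]
\item $\iota$ is defined on $D^{n-1}\x[0,T]$ and equals $\kappa$ for $t\leq1/2$,
\item the two components of $\{g\leq1/2\}$ are the sets $\sigma_i(D^{n-1}\x[0,1/2])$,
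\item $P\cap A\subset\{g=0\}$.
\end{enumerate}
\end{prop}

We call such a strip a {\it bridge} between the two sheets.

\begin{proof}
Choose an embedded arc $\gamma_0$ from $\sigma_0(0,1)$ to the center of one foot of the arch, which smoothly continues the center lines $\{u=0\}$ of the sheet and of the arch. Since $q\geq2$, we can assume that its interior misses $S_f$, $A$, the sheets and the arch. The map $f$ is a submersion along $\gamma_0$ and $n\geq2$. So after a small perturbation $c=f\circ\gamma_0$ is an immersion with finitely many double points.

By Lemma~\ref{resprop}(i) and (ii), the path $c$ has a lift $\gamma_1$ to $U$ which runs from $\sigma_1(0,1)$ to the center of the other foot. We can choose it so that it continues the center lines and its interior misses $\gamma_0$, $A$, the sheets and the arch. A small perturbation along the fibers, over the double points of $c$, makes $\gamma_1$ embedded.

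Extend $c$ to an immersion of a thin cylinder $D^{n-1}_\delta\x[1,T']$ which continues $\kappa$ at one end and the immersion belonging to the arch at the other end. For this we may have to reflect the coordinate $u$ of the arch. Together these maps give an immersion $\iota_0$ of $Q\cup(D^{n-1}_\delta\x[1,T])$, where $t=T$ corresponds to the top of the arch.

For small $\delta$ the cylinder lifts along $\gamma_0$ and along $\gamma_1$, and the two lifts can be chosen to continue the sheets and the arch. The sheets, these lifts and the part $|u|\leq\delta$ of the arch form an embedded set, which meets $A$ at most in the bottoms of the sheets.

Choose $\rho\co[0,T]\to[\delta,1]$ equal to $1$ on $[0,1/2]$ and to $\delta$ on $[3/4,T]$, and put $\iota(u,t)=\iota_0(\rho(t)u,t)$. The two lifts of $\iota$ meet at the top of the arch and form the required strip. It has a thickening by Lemma~\ref{thick}.
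\end{proof}

Fix $0<r<1$. Let $\phi\co[0,T]\to[0,1/4]$ be an increasing diffeomorphism with $\phi(t)\leq t$, and with $\phi(t)=t$ for $t\leq1/8$. Let $\theta\co D^{n-1}\to[0,1]$ equal $1$ for $|u|\leq r$ and $0$ near the boundary. To {\it lower a bridge} means to lower $g$ to
\[
\tilde g=(1-\theta(u))\,g+\theta(u)\,\phi(g),
\]
using a thickening with $\ep^2<1/8$. By Lemma~\ref{lower} this does not change the singular set, and the top of the bridge still consists of folds of index $1$. Put
\[
Q'=\{(u,t)\in Q:\ |u|<r,\ 1/4<t<1/2\}.
\]

\begin{lem}\label{merge}
When a bridge is lowered, the components of each new fiber are obtained by merging components of the old fiber. For $(u,t)\in Q'$, the components through $\sigma_0(u,t)$ and $\sigma_1(u,t)$ end up in the same component.
\end{lem}

\begin{proof}
Inside the thickening a fiber is a finite disjoint union of level sets $\{\tilde h(u,\cdot,\cdot)=t\}$ of the function (\ref{lowerformula}). For $t<1/8$ or $|u|=1$ these have not changed. Let $t\geq1/8$ and $|u|<1$.

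The function $\tilde h$ is even in $z$, strictly decreasing in $|z|$ and strictly increasing in $|y|$. So the level set is the union of two graphs $z=\pm\zeta(y)$ over
\[
\{y:\ |y|\leq\ep,\ \tilde h(u,0,y)\geq t\}.
\]
It is attached to the rest of the fiber along its part in $\{|y|=\ep\}$, which has not changed. If $t<\tilde g(u,0)$, then it consists of two disjoint disks. If $\tilde g(u,0)\leq t\leq T+\ep^2$, then it is connected, because $q\geq2$. For larger $t$ it is empty.

The old level set has the same description with $T$ in place of $\tilde g(u,0)$. Since $\tilde g(u,0)\leq T$, and $\tilde g(u,0)=1/4$ for $|u|\leq r$, both statements follow.
\end{proof}

\section{Trading definite singularities for an epimorphism}\label{tradesec}

We will turn a minimum in two variables into a maximum. This is impossible for functions which are fixed near infinity, but it becomes possible if away from the critical points we only keep track of a $1$-form. The first step of the next proof is the well-known eversion of a cone.

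\begin{lem}\label{eversion}
There are smooth families of functions $\varphi_t$ and $1$-forms $\omega_t$ on $\R^2$, where $t\in[0,1]$, such that
\begin{enumerate}[\rm (1)]
\item $\varphi_t=|y|^2$ and $\omega_t=d|y|^2$ if $t=0$ or $|y|\geq1$,
\item $\omega_t=d\varphi_t$ for $|y|<1/2$, and the zeros of $\omega_t$ lie in $|y|\leq1/4$,
\item $\varphi_1=-|y|^2$ for $|y|<1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\R^2-\{0\}$ the gradients of $|y|^2$ and $-|y|^2$ are homotopic through nonzero vector fields, by rotation. By Phillips' theorem \cite{Ph}, submersions of an open manifold are homotopic through submersions if their differentials are homotopic through epimorphisms. So the two functions are joined by a smooth family $\psi_t$ without critical points on $\R^2-\{0\}$.

Interpolate with $(1-2t)|y|^2$ in $|y|\leq1/4$ to make the family smooth on $\R^2$. Let $\theta\co\R^2\to[0,1]$ equal $1$ for $|y|\leq1/2$ and $0$ for $|y|\geq1$. Define $\varphi_t(y)=\psi_s(y)$ and $\omega_t(y)=(d\psi_s)(y)$, where $s=t\theta(y)$.
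\end{proof}

\begin{prop}\label{trade}
Let $f$ be a generic map with $q\geq n\geq3$, or a fold map with $q\geq n\geq2$. Then $f$ is homotopic to a map for which there are $C$ and $F$ as in Theorem~\ref{hprinc}. This map is generic near $C$, and in the second case $C$ consists of folds.
\end{prop}

\begin{proof}
Let $Z\subset S_f$ be the compact set on which $H$ is semidefinite. The rank of $H$ is at least $3$ everywhere. For fold maps this is clear. In the first case, nullity $c\geq q-1$ would occur in codimension at least $q(q-1)/2>n-1$ in $S_f$.

\smallskip
{\it Step 1: a normal form near $Z$.}
The stratum of $S_f$ on which $H$ has nullity $c$ has dimension $n-1-c(c+1)/2$. If it is nonempty, then this is less than $q-c$. The pairs of vectors in $K$ which are dependent modulo the null space of $H$ have codimension $q-c$. So two generic sections $Y_1,Y_2$ of $K$ are everywhere independent modulo this null space.

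Choose a section $\nu$ of $f^*TN$ near $Z$ which is transverse to the image of $df$, such that $H\geq0$ on $Z$ when $L$ is trivialized by $\nu$. On $Z$ the form $H$ is then positive definite on the span of $Y_1$ and $Y_2$.

Near $Z$, the subspaces $df^{-1}(\R\nu)$ form a bundle of rank $q+1$ which equals $K$ along $S_f$. Extend the $Y_i$ to sections of it and write $df(Y_i)=\alpha_i\nu$. On $Z$ the derivative of $\alpha_i$ along $Y_j$ is $H(Y_i,Y_j)$. So near $Z$ the set $M'=\{\alpha_1=\alpha_2=0\}$ is a submanifold of codimension $2$. It contains the nearby part of $S_f$, the $Y_i$ frame its normal bundle, and $df(Y_i)=0$ along it. It follows that, for a Riemannian metric on $N$,
\[
\Phi\co M'\x\R\to N,\qquad \Phi(x,s)=\exp_{f(x)}(s\nu(x)),
\]
is a submersion near $M'\x0$.

Take tubular coordinates $(x,y)\in M'\x\R^2$ with $\del/\del y_i=Y_i$ along $M'$. Choose local right inverses of $\Phi$ through the points $(x,0)$ which depend smoothly on $x$. They give
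\[
f(x,y)=\Phi(\pi(x,y),h(x,y)),
\]
where $\pi(x,y)=x+O(|y|^2)$ and $h=O(|y|^2)$. On $Z$ the second derivative of $h$ in $y$ is the matrix $H(Y_i,Y_j)$, which is positive definite. Use $(\pi,y)$ as coordinates and apply the Morse lemma with parameters. After shrinking $M'$ we get
\[
f(x,y)=\Phi(x,|y|^2).
\]
On $S_f\cap M'$ the Hessian is the direct sum of the Hessian $H'$ of $f|_{M'}$ and a positive definite form in $y$. Since $H$ has rank at least $3$, we can assume that $H'$ takes a positive value at all these points.

\smallskip
{\it Step 2: the modification.}
Let $\tau\co M'\to[0,1]$ have compact support and equal $1$ near $Z$. If $f$ is a fold map, choose it so that its support meets $S_f$ only in $Z$. For small $\ep$ put
\begin{align*}
f_\ep(x,y)&=\Phi\left(x,\ \ep^2\varphi_{\tau(x)}(y/\ep)\right),\\
F_\ep&=d\Phi\circ\left(dx,\ \ep^2(\del_t\varphi)_{\tau(x)}(y/\ep)\,d\tau+\ep\,\omega_{\tau(x)}(y/\ep)\cdot dy\right).
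\end{align*}
Outside $\operatorname{supp}\tau\x D^2_\ep$ these equal $f$ and $df$, and we extend them accordingly. Clearly $f_\ep$ is homotopic to $f$.

The homomorphism $F_\ep$ has rank at least $n-1$. It is onto wherever $\omega_{\tau(x)}(y/\ep)\neq0$, because $\Phi$ is a submersion. Hence $F_\ep=df_\ep$ near the compact set $C_\ep$ on which $F_\ep$ is not onto.

We claim that all points of $C_\ep$ are indefinite for small $\ep$. Otherwise there is a sequence $\ep\to0$ with points $(x_\ep,\ep\eta_\ep)\in C_\ep$ at which the Hessian is semidefinite. We can assume that $x_\ep\to x\in\operatorname{supp}\tau$ and $\eta_\ep\to\eta$. Then $x\in S_f$, and $\eta$ is a zero of $\omega_{\tau(x)}$. The mixed derivatives in $x$ and $y$ are $O(\ep)$, so the Hessians converge to
\[
H'_x\oplus\operatorname{Hess}\varphi_{\tau(x)}(\eta).
\]
The first summand takes a positive value. If $x\notin Z$, then it also takes a negative value, since $H_x$ does. If $x\in Z$, then $\tau(x)=1$ and the second summand is negative definite. So the limit is indefinite, which is a contradiction.

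If $f$ is a fold map, the same limit argument shows that for small $\ep$ the points of $C_\ep$ in the modified region have $\tau=1$ near $x$. There $f_\ep=\Phi(x,-|y|^2)$. So $C_\ep=S_f$, and $Z$ now consists of folds of index $2$. In the other case, approximate $f_\ep$ by a generic map, and interpolate between its differential and $F_\ep$ in a neighborhood of $C_\ep$ on which $F_\ep=df_\ep$. This gives the required $F$ and $C$.
\end{proof}

\section{Proof of the results}\label{proofs}

\subsection{Proof of the elimination statement of Theorem~\ref{hprinc}}

By lifting $f$ to a finite covering of $N$, we can assume that its $\pi_1$-index is $1$. Apply Proposition~\ref{resexist}. Then apply Theorem~\ref{wrinkling} to the complement of a small open tubular neighborhood of $C$, relative to the boundary and to $\mathcal H$. Take the wrinkles so small that the image of each of them lies in some $O_i$. By Theorem~\ref{cuspsurgery} we can replace the wrinkles of type $s\geq1$ by indefinite folds. We still denote the resulting map by $f$. It has the reservoir $U$, and it remains to remove the wrinkles of type $0$.

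\smallskip
{\it Step 1: a pair of sheets for each wrinkle.}
In a wrinkle of type $0$ we have
\[
f(u,z,y)=\chi\left(u,\,w(u,z)+|y|^2\right),\qquad w(u,z)=z^3+3(|u|^2-1)z .
\]
The set $w_0(\DD)=\{|u|\leq1,\ |t|\leq2(1-|u|^2)^{3/2}\}$ has arbitrarily small star-shaped neighborhoods. So after shrinking the wrinkle we can assume that $\chi$ is an embedding of the whole $\R^n$ into some $O_i$.

Choose $\varrho>1$ and a smooth positive function $\zeta(u)$ with $|u|^2+\zeta(u)^2>1$ such that
\[
P_0=\{|u|\leq\varrho,\ |z|\leq\zeta(u),\ y=0\}
\]
lies in the wrinkle and $|w|<3$ on $P_0$. Put $b(u)=w(u,\zeta(u))$. In the box $O_i\x\R^q\subset U$ take
\[
P_1=\chi\left(\{|u|\leq\varrho,\ -3\leq t\leq b(u)\}\right)\x\{a\},
\]
with different points $a\in\R^q$ for different wrinkles. For small $\delta>0$ define
\[
\kappa(u,t)=\chi\left(\varrho u,\ b(\varrho u)+\delta(t-1)\right),\qquad (u,t)\in Q .
\]
Since $\del_zw>0$ along $z=\zeta(u)$, a collar of this edge of $P_0$ is a sheet $\sigma_0$ over $\kappa$ which misses $\DD$. The top part of $P_1$ is a sheet $\sigma_1$ over $\kappa$.

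\smallskip
{\it Step 2: the bridges.}
Apply Lemma~\ref{arch} in a ball in $U$ which misses all the $P_1$, and take one subarch for each wrinkle. Apply Proposition~\ref{bridge} to the wrinkles in turn. Each time let $A$ consist of the closures of $P_0-\sigma_0(Q)$ and $P_1-\sigma_1(Q)$ for the current wrinkle, the sets $P_0$, $P_1$ and the arches of the other wrinkles, and the earlier bridges. This gives disjoint bridges.

By Lemma~\ref{resprop}(i) and (iii), there is a reservoir whose closure misses all the bridges and all the sets $P_0$ and $P_1$. The remaining homotopies will be supported away from this reservoir and from $C$.

Lower each bridge, using some $r$ with $1/\varrho<r<1$. Over $|u|\leq r$ the lowered function $\tilde g$ is at most $1/4$, and $\iota=\kappa$ for $t\leq1/2$. So near this part of the bridge the new map is
\begin{equation}\label{newbridge}
\chi\left(\varrho u,\ b(\varrho u)+\delta(\tilde g-1)+\delta|y|^2\right).
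\end{equation}

\smallskip
{\it Step 3: the absorption.}
Return to the coordinate $u$ of the wrinkle. Over $|u|\leq r\varrho$, the union of $P_0-\sigma_0(Q)$, the lowered bridge and $P_1-\sigma_1(Q)$ is a strip with immersion $\chi$. For fixed $u$, its function $g$ first equals $w(u,\cdot)$. Then it rises to the top of the bridge, and finally it falls to $-3$.

Thus $g$ increases at the first end and decreases at the last end, where it has its strict minimum. For $|u|>1$ the function $w(u,\cdot)$ has no critical points, so $g(u,\cdot)$ is unimodal. Hence Lemma~\ref{onevar} applies and gives a family $\hat g\leq g$ of unimodal functions.

The chart of the wrinkle is a thickening of the strip near $\DD$. Formula (\ref{newbridge}), after rescaling $y$, gives a thickening near the top of the bridge. So the whole strip has a thickening by Lemma~\ref{thick}. Lower $g$ to $\hat g$. By Lemma~\ref{lower}, all singular points in the thickening are now folds of index $1$. All singular points of the wrinkle lay on the strip, so its definite folds and its cusps have disappeared.

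We do this for all the wrinkles in disjoint neighborhoods. The resulting map has only indefinite folds outside $C$, and it still has a reservoir. \qed

\subsection{Proof of the statement of Theorem~\ref{hprinc} about fibers}

Let the $\pi_1$-index be $1$, and let $f$ be the indefinite map just constructed. By Lemma~\ref{arch} we can assume that it has a reservoir $U$ and an arch with feet in $U$. Let $R$ be the compact set given by Lemma~\ref{basic}(iii).

Every point of $R$ lies in a box $O\x\R^q$ for which there is a second box $O\x\R^q\subset U$ disjoint from the first. Choose finitely many such pairs of boxes, and compact sets $E\subset O$, such that the subsets $E\x\R^q$ of the first boxes cover $R$.

We treat these pairs in turn. Let $A$ be the union of the arch and the sheets chosen so far. It is compact and meets every fiber in a finite set. So for each $v\in E$ there are an embedding $\kappa\co Q\to O$ with $v\in\kappa(Q')$ and a nonempty open set $G\subset\R^q$ such that $\kappa(Q)\x G$ misses $A$ in both boxes. Finitely many of the sets $\kappa(Q')$ cover $E$. Choose distinct points $a$ in the corresponding sets $G$, and let $\sigma_0$ and $\sigma_1$ be the copies of $\kappa\x\{a\}$ in the first and the second box.

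We obtain finitely many disjoint pairs of sheets, all disjoint from the arch. Every $\sigma_1(Q)$ lies in $U$, and every component of every fiber meets some $\sigma_0(Q')$. Construct disjoint bridges for these pairs by Proposition~\ref{bridge}, and lower them. This does not change the singular set or the types of its points. By Lemma~\ref{merge}, each component of $f^{-1}(v)$ is merged with the component which contains the connected set $U\cap f^{-1}(v)$. So all fibers of the new map are connected. \qed

\subsection{Proof for generic maps and for fold maps}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{foldthm}]
The conditions on the $\pi_1$-index are necessary by Lemma~\ref{basic}(i) and (ii). For sufficiency, first approximate the given map by a generic one in the case of Theorem~\ref{main}. Then apply Proposition~\ref{trade} and Theorem~\ref{hprinc}. The resulting map is indefinite, is generic near $C$, and has only folds outside $C$. In the case of Theorem~\ref{foldthm} the points of $C$ are folds as well.
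\end{proof}

\begin{rem}\label{necess}
For fixed $q$, definite folds cannot always be avoided when $n$ is large. Suppose that $df_x$ has a cokernel of dimension at least $q+1$, and let $\ell\neq0$ be a covector annihilating its image. The kernel has dimension at least $2q+1$, so $\ell\circ d^2f_x$ is semidefinite on a $(q+1)$-dimensional subspace of it. Hence the $2$-jet of $f$ at $x$ is a limit of definite fold jets.

For maps into $S^n$, the Thom--Porteous class of such points is a nonzero polynomial in the Stiefel--Whitney classes of $M$, independent of $n$. It does not vanish for suitable $M$ in every large dimension. Then every map $M\to S^n$ which is transverse to a Whitney stratification of the closure of the definite fold jets has definite folds.
\end{rem}

\subsection{Proof for stably parallelizable manifolds}

\begin{proof}[Proof of Theorem~\ref{parthm}]
Put $m=n+q$ and $E=f^*TN\oplus\triv^q$. The bundles $TM\oplus\triv$ and $E\oplus\triv$ are trivial. So there is an isomorphism $TM\cong E$ outside a ball $B$ whose obstruction lies in the kernel of
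\[
\pi_{m-1}(SO(m))\to\pi_{m-1}(SO(m+1)).
\]
This kernel is generated by the clutching class of $TS^m$. Let $\vartheta\in\pi_{m-1}(V)$ be the image of this class. Projecting to $f^*TN$, we get an epimorphism $F$ outside $B$ whose class on $\del B$ is a multiple of $\vartheta$.

We can assume that $f(B)$ lies in a chart $\R^n$, in which we may change $f$ freely. By Theorem~\ref{hprinc}, it suffices to realize each multiple of $\vartheta$ on $\del B$ by a homomorphism over $B$ which is onto outside some spheres and is the differential of a map with indefinite folds near them.

Write the points of $B\subset\R^n\x\R^q$ as $(x,y)=(r\theta,y)$ with $\theta\in S^{n-1}$. Let $\omega$ be a $1$-form on the half-ball with coordinates $(r,y)$ which equals $dr$ near $r=0$ and has finitely many zeros, all in the interior. Put
\[
F_\omega(\dot x,\dot y)=(\dot x-\dot r\theta)+\omega(\dot r,\dot y)\,\theta,\qquad \dot r=\langle\dot x,\theta\rangle .
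\]
This homomorphism is onto except on the spheres over the zeros of $\omega$. Suppose that $\omega=d\mu$ near a zero, where $\mu$ is a positive Morse function. After multiplying the first summand by $\mu/r$ near the corresponding sphere, $F_\omega$ is there the differential of the fold map $(r\theta,y)\mapsto\mu(r,y)\theta$.

By Hopf's degree theorem, the class of $F_\omega$ on $\del B$ depends only on the sum $d$ of the local degrees of the zeros of $\omega$. It is additive in $d$, since two such forms can be placed side by side in the direction of $y_q$.

The linear projection $S^m\to\R^n$ is given in stereographic coordinates by $\mu=2r/(1+r^2+|y|^2)$, and the point at infinity is regular. So on a large sphere its differential represents $\pm\vartheta$. This function $\mu$ has a single critical point, which is nondegenerate. Hence $d=1$ gives $\pm\vartheta$. Every integer $d$ is realized by Morse critical points of indices $1$ and $2$, and these give indefinite folds because $q\geq2$. This completes the proof.
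\end{proof}

\end{document}
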